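\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\def\sH{{\mathfrak H}} \def\sS{{\mathfrak S}} \def\sa{{\mathfrak a}}
\def\cH{{\mathcal H}} \def\cP{{\mathcal P}} \def\cI{{\mathcal I}}
\def\dR{{\mathbb R}} \def\dZ{{\mathbb Z}} \def\dT{{\mathbb T}}
\def\wh{\widehat}
\def\uphar{{\upharpoonright\,}}
\DeclareMathOperator{\dom}{dom} \DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Couplings and the similarity problem]
{Couplings in Kre\u{\i}n spaces and the similarity problem for indefinite differential operators of higher order}
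\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonnegative selfadjoint operator in a Kre\u{\i}n space is a coupling of two symmetric operators. Assume that these have finite defect numbers or, more generally, that the coupling obeys a uniform trace class bound. It is shown that the operator is then similar to a selfadjoint operator in a Hilbert space exactly when its resolvent has first order growth on the imaginary axis, and this condition is expressed by the Weyl families. No larger Schatten class can replace the trace class. As an application, the Riesz basis property of indefinite Dirichlet problems of order $2n$ with finitely many turning points is characterized by Hankel determinants of the weight. The answer depends on $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sH=\sH_+\oplus\sH_-$ be a separable Hilbert space, let $P_\pm$ be the orthogonal projections onto $\sH_\pm$, and let $J=P_+-P_-$. If $L$ is a nonnegative selfadjoint operator in $\sH$, then $A=JL$ is nonnegative and selfadjoint with respect to the indefinite inner product $[f,g]=(Jf,g)$. The \textit{similarity problem} asks when $A$ is similar to a selfadjoint operator in $\sH$. An obvious necessary condition is
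\begin{equation}\label{LRG}
 i\dR\setminus\{0\}\subset\rho(A),\qquad
 \sup_{y\in\dR\setminus\{0\}}|y|\,\|(A-iy)^{-1}\|<\infty .
\end{equation}
The principal example is the eigenvalue problem
\begin{equation}\label{ODE}
 \sum_{k=0}^n(-1)^k\bigl(a_ku^{(k)}\bigr)^{(k)}=\lambda r u,
\end{equation}
where the weight $r$ changes its sign at finitely many \textit{turning points}. Here $\sH=L^2(|r|)$ and $J$ is multiplication by the sign of $r$. For discrete spectrum the question is whether the eigenfunctions form a Riesz basis of $L^2(|r|)$.

Sufficient conditions were given by Beals \cite{Be} for $n=1$ and by \'Curgus and Langer \cite{CL} for all $n$. Volkmer \cite{Vo} showed that the Riesz basis property can fail. For $n=1$ and odd $r$, Parfenov \cite{Pa} found a necessary and sufficient condition by means of Pyatkov's interpolation criterion \cite{Py}; it was extended to odd-dominated weights in \cite{CFK}. Conditions involving scalar Weyl functions were obtained in \cite{KM,KK}. Kostenko \cite{Ko} proved that \eqref{LRG} implies similarity for second order operators with symmetric coefficients. The closest earlier result is due to \'Curgus, Derkach, and Trunk \cite{CDT}. For couplings of two operators with defect numbers $(1,1)$ they proved, under a sign condition on the Weyl functions, that the necessary condition of \cite{KK} is also sufficient. When the defect numbers exceed one, as they do in \eqref{ODE} for $n\ge2$, no corresponding criterion seems to be known, either in terms of Weyl functions or in terms of the weight. The purpose of this paper is to give both.

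The criterion in terms of Weyl functions rests on the coupling method of Derkach, Hassi, Malamud, and de Snoo \cite{DHMS}. In that method $L$ is an exit space extension of its part in $\sH_+$, and the parameter $\tau(\lambda)$ in the Kre\u{\i}n-Naimark formula is the Weyl family of a boundary relation in $\sH_-$. The proof of similarity uses the operators $(P_++cP_-)^{-1}L$, which correspond to replacing $\tau(\lambda)$ by $\tau(c\lambda)$. Every $c>0$ gives another selfadjoint coupling, whereas $c=-1$ gives $A$. The quadratic estimate which is needed for $A$ holds for all $c>0$ by the spectral theorem. It will be continued analytically from $c>0$ to $c=-1$.

Section 2 collects notation and the required facts on couplings. In Section 3 the family of couplings is introduced, and \eqref{LRG} is shown to be equivalent to
\begin{equation}\label{Weyl}
 \sup_{y>0}\bigl\|(\IM M(iy))^{1/2}\bigl(M(iy)+\tau(-iy)\bigr)^{-1}(\IM M(iy))^{1/2}\bigr\|<\infty,
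\end{equation}
where $M(\lambda)$ is the Weyl function of the part of $L$ in $\sH_+$.

In Section 4 it is proved (Theorem~\ref{main}) that \eqref{LRG} is sufficient for similarity whenever
\begin{equation}\label{UTB}
 \sup_{t>0}\bigl\|J(I+itL)^{-1}-(I+itL)^{-1}J\bigr\|_{\sS_1}<\infty .
\end{equation}
Condition \eqref{UTB} is automatic for finite defect numbers. Example~\ref{sharp} shows that the trace class $\sS_1$ cannot be replaced by $\sS_p$ with $p>1$.

Section 5 deals with \eqref{ODE}. For a turning point $\xi$ put
\begin{equation}\label{DK}
 D_j(s)=\det\Bigl(\int_{-s}^{s}x^{k+l}|r(\xi+x)|\,dx\Bigr)_{k,l=0}^{j},\quad
 K_j(s)=\det\Bigl(\int_{-s}^{s}x^{k+l}r(\xi+x)\,dx\Bigr)_{k,l=0}^{j}.
\end{equation}
For the regular Dirichlet problem with $a_n$ bounded and bounded away from zero, the following criterion is established (Theorem~\ref{hankel}). The eigenfunctions form a Riesz basis if and only if at each turning point there is $\Lambda>1$ with
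\begin{equation}\label{crit}
 \liminf_{s\downarrow0}\frac{D_j(\Lambda s)+|K_j(s)|}{D_j(s)}>1,
 \qquad j=0,\dots,n-1 .
\end{equation}
No symmetry or regularity of $r\in L^1$ is assumed. For every $n$ a weight is constructed which has the Riesz basis property in order $2n$ but not in order $2n+2$.

\section{Preliminaries}

\subsection{Nonnegative operators and their forms}

Let $\sa[\psi]=\|L^{1/2}\psi\|^2$. For $t>0$, $\psi\in\dom\sa$, and $f\in\sH$ define $\|\psi\|_t^2=\|\psi\|^2+t\sa[\psi]$ and
\[
 |f|_t^2=\min_{\psi\in\dom\sa}\bigl(\|f-\psi\|^2+t\sa[\psi]\bigr),\qquad
 \|f\|_{-t}=\sup_{\|\psi\|_t\le1}|(f,\psi)| .
\]
Equivalently, $|f|_t^2=(tL(I+tL)^{-1}f,f)$ and $\|f\|_{-t}^2=((I+tL)^{-1}f,f)$. For real $t\ne0$ put
\[
 \Phi_t=(I+itL)^{-1},\qquad \Psi_t=I-\Phi_t=itL\Phi_t,\qquad U_t=(I-itL)\Phi_t=2\Phi_t-I .
\]
The operators $\Phi_t$, $\Psi_t$ are normal contractions and $U_t=U_{-t}^*$ is unitary. For $t>0$ the spectral theorem gives
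\begin{equation}\label{elem}
 \|\Psi_tf\|\le\sqrt2\,|f|_t,\qquad \|\Phi_tf\|\le\sqrt2\,\|f\|_{-t},\qquad
 \|\Psi_t\psi\|^2\le t\sa[\psi].
\end{equation}
Finally, let
\begin{equation}\label{XY}
 X_t=J\Phi_t-\Phi_tJ=P_+U_tP_--P_-U_tP_+,\qquad Y_t=\tfrac12(J+U_tJU_t^*).
\end{equation}

\begin{lemma}\label{Ylem}
The operator $Y_t$ is a selfadjoint contraction, and:
\begin{enumerate}
\item $I-Y_t^2=X_tX_t^*$;
\item $\|Y_tf-\Phi_tJf\|=\|\Psi_tf\|$ for all $f\in\sH$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The operator $Z=\frac12(J-U_tJU_t^*)=X_tU_t^*$ is selfadjoint. Since $J$ and $U_tJU_t^*$ are involutions, $Y_t^2+Z^2=I$.

(ii) One has $Y_t-\Phi_tJ=\frac12U_tJ(U_t^*-I)=-U_tJ\Psi_t^*$, and $\Psi_t$ is normal.
\end{proof}

\subsection{Orthogonal couplings and Weyl families}

Operators are identified with their graphs, and the terminology is that of \cite{DHMS0,DHMS}. The operators $S_\pm=L\cap\sH_\pm^2$ are closed and nonnegative, but need not be densely defined. By \cite[Lemma 6.1]{DHMS} they have the same defect numbers $(d,d)$, $d\le\infty$, and $P_\mp(L-\lambda)^{-1}P_\pm$ has rank $d$ for nonreal $\lambda$. Since $\|X_t\|\le1$, it follows that
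\begin{equation}\label{rank}
 \|X_t\|_{\sS_1}\le 2d .
\end{equation}

Let $\{\cH,\Gamma_0,\Gamma_1\}$ be an ordinary boundary triplet for $S_+^*$, with $\gamma$-field $\gamma(\lambda)$ and Weyl function $M(\lambda)$, and let $S_0=\ker\Gamma_0$. Then
\begin{equation}\label{gg}
 \gamma(\pm iy)^*\gamma(\pm iy)=y^{-1}\IM M(iy),\qquad y>0 .
\end{equation}
The relations between $S_+$ and $S_+^*$ are precisely the relations $S_\Theta=\{\wh f\in S_+^*:\{\Gamma_0\wh f,\Gamma_1\wh f\}\in\Theta\}$, where $\Theta$ is a relation in $\cH$. A nonreal $\lambda$ lies in $\rho(S_\Theta)$ exactly when $0\in\rho(\Theta-M(\lambda))$, and then
\begin{equation}\label{Krein}
 (S_\Theta-\lambda)^{-1}=(S_0-\lambda)^{-1}+\gamma(\lambda)(\Theta-M(\lambda))^{-1}\gamma(\bar\lambda)^*;
\end{equation}
see \cite[Proposition 4.2]{DHMS}. For $f\in\dom L$ the pair $\wh f_+=\{P_+f,P_+Lf\}$ belongs to $S_+^*$. Define
\[
 \tau(\lambda)=\bigl\{\{\Gamma_0\wh f_+,-\Gamma_1\wh f_+\}:\ f\in\dom L,\ P_-(L-\lambda)f=0\bigr\}.
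\]
According to \cite[Theorem 6.3, Proposition 6.4, Theorem 7.1]{DHMS}, this is a Nevanlinna family, namely the Weyl family of the boundary relation for $S_-^*$ which is coupled with the triplet to produce $L$. In particular, $\tau(\lambda)^*=\tau(\bar\lambda)$.

\section{The indefinite coupling and its resolvent}

\subsection{A family of couplings}

For real $c\ne0$ let $L_c=(P_++cP_-)^{-1}L$. Then $L_{-1}=A$. For $c>0$ the operator $L_c$ is selfadjoint with respect to the equivalent inner product $((P_++cP_-)f,g)$.

\begin{proposition}\label{coupl}
Let $\lambda$ be nonreal. Then, in the sense of linear relations,
\[
 P_+(L_c-\lambda)^{-1}\uphar\sH_+=(S_{-\tau(c\lambda)}-\lambda)^{-1}.
\]
This relation is a bounded operator on $\sH_+$ if and only if $0\in\rho(M(\lambda)+\tau(c\lambda))$, in which case it equals
\begin{equation}\label{KN}
 (S_0-\lambda)^{-1}-\gamma(\lambda)\bigl(M(\lambda)+\tau(c\lambda)\bigr)^{-1}\gamma(\bar\lambda)^* .
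\end{equation}
\end{proposition}

\begin{proof}
For $g\in\sH_+$ the equation $(L_c-\lambda)f=g$ means that $P_-(L-c\lambda)f=0$ and $P_+Lf-\lambda P_+f=g$. The pairs $\wh f_+$ with $P_-(L-c\lambda)f=0$ form a relation between $S_+$ and $S_+^*$, whose boundary values fill $-\tau(c\lambda)$. It remains to apply \eqref{Krein}.
\end{proof}

It is convenient to write $c=(1-\alpha)/(1+\alpha)$, so that $I+\alpha J=(1+\alpha)(P_++cP_-)$. The selfadjoint couplings correspond to $-1<\alpha<1$, and $A$ corresponds to $\alpha=\infty$.

\begin{lemma}\label{quadsa}
Let $-1<\alpha<1$, $h\in\sH$, and $v_{\alpha,t}=(I+\alpha J+tL)^{-1}h$, $t>0$. Then:
\begin{enumerate}
\item $\displaystyle\int_0^\infty\|\Psi_tv_{\alpha,t}\|^2\,\frac{dt}{t}\le\frac{\|h\|^2}{1-|\alpha|}$;
\item $\displaystyle\|\Psi_t(I+\alpha Y_t)^{-1}\Phi_th\|\le\frac{4\|\Psi_tv_{\alpha,t}\|}{1-|\alpha|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
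(i) Let $W=I+\alpha J$ and $k=W^{-1/2}h$. The operator $\widetilde L=W^{-1/2}LW^{-1/2}$ is selfadjoint and nonnegative, and $\sa[v_{\alpha,t}]=(\widetilde L(I+t\widetilde L)^{-2}k,k)$. Hence $\int_0^\infty\sa[v_{\alpha,t}]\,dt\le\|k\|^2$. Now use \eqref{elem}.

(ii) Write $v=v_{\alpha,t}$. Applying $\Phi_t$ to $h=v+\alpha Jv+tLv$ gives
\[
 \Phi_th=v+\alpha\Phi_tJv-(1+i)\Psi_tv .
\]
By Lemma~\ref{Ylem}, $\|\Phi_th-(I+\alpha Y_t)v\|\le3\|\Psi_tv\|$. Since $\|(I+\alpha Y_t)^{-1}\|\le(1-|\alpha|)^{-1}$, the assertion follows.
\end{proof}

\subsection{Resolvent growth on the imaginary axis}

Put $R_t=(I+itA)^{-1}$. Condition \eqref{LRG} says that $R_t$ exists for all real $t$ and $b:=\sup_t\|R_t\|<\infty$. As $(A-\lambda)^*=J(A-\bar\lambda)J$, it holds as soon as $\|(A-iy)f\|\ge c|y|\,\|f\|$ for some $c>0$, all real $y$, and all $f\in\dom A$. The next result does not require \eqref{UTB}.

\begin{proposition}\label{equiv}
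The following statements are equivalent:
\begin{enumerate}
\item $A$ satisfies \eqref{LRG};
\item $0\in\rho(M(iy)+\tau(-iy))$ for all $y>0$, and \eqref{Weyl} holds;
\item $\sup_{t>0}\|X_t\|<1$;
\item there is a constant $K$ such that
\begin{equation}\label{H}
 \|f\|\le K\bigl(|f|_t+\|Jf\|_{-t}\bigr),\qquad f\in\sH,\quad t>0 .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii) Use \eqref{KN} with $c=-1$ and $\lambda=iy$. One has $\|(S_0-iy)^{-1}\|\le1/y$. By \eqref{gg} the norm in \eqref{Weyl} is $y$ times the norm of the second term in \eqref{KN}.

(ii)$\Rightarrow$(i) Let $\lambda=\pm iy$, $y>0$. For $c=-1$ the operator \eqref{KN} has norm at most $C/y$; the case $\lambda=-iy$ is obtained by taking adjoints. Let $g=(A-\lambda)f$ and put $f'=f+(L+\lambda)^{-1}P_-g$. Since $A-\lambda=P_+(L-\lambda)-P_-(L+\lambda)$, one has
\[
 g':=(A-\lambda)f'=P_+g-2\lambda P_+(L+\lambda)^{-1}P_-g\in\sH_+,\qquad\|g'\|\le3\|g\| .
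\]
Proposition~\ref{coupl} gives $\|P_+f'\|\le3C\|g\|/y$. Taking the imaginary part of $[g',f']$ yields
\[
 \|P_-f'\|^2\le\|P_+f'\|^2+y^{-1}\|g'\|\,\|P_+f'\| .
\]
Thus $\|f\|\le C'\|g\|/y$.

(i)$\Rightarrow$(iii) Let $t\neq0$, $x\in\sH_-$, and $f=\Phi_tx$. Then $(I+itA)f=P_-U_tx$, so that
\[
 \|x\|\le\|f\|+\|tAf\|\le(1+2b)\|P_-U_tx\| .
\]
Hence $\|P_+U_tP_-\|^2\le1-(1+2b)^{-2}$. Replacing $t$ by $-t$ gives the same bound for $P_-U_tP_+$. Now (iii) follows from \eqref{XY}.

(iii)$\Rightarrow$(iv) By Lemma~\ref{Ylem} the inverses $Y_t^{-1}$ are uniformly bounded and $\|Y_tf\|\le\|\Psi_tf\|+\|\Phi_tJf\|$. Apply \eqref{elem}.

(iv)$\Rightarrow$(i) Let $g=(I\pm itA)f$, that is, $Jf\pm itLf=Jg$. Then $t\sa[f]\le\|f\|\,\|g\|$. Moreover, $|f|_t^2\le t\sa[f]$ and $\|Jf\|_{-t}\le\|g\|+(t\sa[f])^{1/2}$. Inserting this into \eqref{H} gives $\|f\|\le(2K+4K^2)\|g\|$.
\end{proof}

Observe that (iv) is not affected when $\sa$ is replaced by an equivalent form. It is akin to the inequality used by Volkmer \cite{Vo}.

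\section{Similarity to a selfadjoint operator}

\subsection{Continuation in the coupling parameter}

The following lemma carries an estimate from $-1<\alpha<1$ to $\alpha=\infty$. Its proof is the Blaschke product argument familiar from the M\"untz-Sz\'asz theorem.

\begin{lemma}\label{cont}
Let $Y$ be a selfadjoint contraction, and let $Z=(I-Y^2)^{1/2}$ satisfy $\|Z\|\le\kappa<1$ and $\|Z\|_{\sS_1}\le\sigma<\infty$. Then for every bounded operator $B$ and every $u\in\sH$
\begin{equation}\label{contest}
 \|BY^{-1}u\|^2\le\frac{64}{\pi}\,e^{2\sigma/(1-\kappa^2)}
 \int_{-1}^1(1-\alpha^2)^3\,\|B(I+\alpha Y)^{-1}u\|^2\,d\alpha .
\end{equation}
\end{lemma}

\begin{proof}
The operator $Y$ is boundedly invertible, and its eigenvectors are complete because $I-Y^2$ is compact. Both sides of \eqref{contest} are continuous in $u$, so it may be assumed that $u$ is a finite sum of eigenvectors. Then
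\[
 F(z)=(1-z^2)^4B\bigl((1+z^2)Y+2z\bigr)^{-1}u
\]
is rational and $F(0)=BY^{-1}u$. The eigenvalues $\pm1$ produce no poles. An eigenvalue $s\in(-1,1)$ produces at most one pole in the closed unit disc, a simple one at $z_s=-s/(1+\zeta_s)$, where $\zeta_s=(1-s^2)^{1/2}$. Here
\[
 \log\frac1{|z_s|}=\frac12\log\frac{1+\zeta_s}{1-\zeta_s}\le\frac{\zeta_s}{1-\kappa^2},\qquad\sum_s\zeta_s\le\sigma .
\]
Hence the finite Blaschke product $\beta$ whose zeros are these poles satisfies $|\beta(0)|\ge e^{-\sigma/(1-\kappa^2)}$. Since $\beta F$ is holomorphic in the closed disc,
\[
 |\beta(0)|^2\|F(0)\|^2\le\frac1{2\pi}\int_0^{2\pi}\|F(e^{i\theta})\|^2\,d\theta .
\]
With $\alpha=\cos\theta$ one has $\|F(e^{i\theta})\|=8\sin^4\theta\,\|B(I+\alpha Y)^{-1}u\|$, and \eqref{contest} follows.
\end{proof}

\begin{proposition}\label{quad}
Assume \eqref{LRG} and \eqref{UTB}, and let $Q_t=tAR_tR_{-t}$. Then there is a constant $C$ such that
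\begin{equation}\label{Q}
 \int_0^\infty\|Q_tf\|^2\,\frac{dt}{t}\le C\|f\|^2,\qquad f\in\sH .
\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{equiv} and Lemma~\ref{Ylem}, the operators $Y_t$ satisfy the assumptions of Lemma~\ref{cont} with $\kappa$ and $\sigma$ independent of $t>0$. Let $h=Jf$ and $g_t=Y_t^{-1}\Phi_th$. Lemma~\ref{cont} with $B=\Psi_t$, combined with Lemma~\ref{quadsa} (ii), gives
\[
 \|\Psi_tg_t\|^2\le C_1\int_{-1}^1(1-|\alpha|)\,\|\Psi_tv_{\alpha,t}\|^2\,d\alpha .
\]
Therefore, by Lemma~\ref{quadsa} (i),
\begin{equation}\label{gt}
 \int_0^\infty\|\Psi_tg_t\|^2\,\frac{dt}t\le2C_1\|f\|^2 .
\end{equation}

Write $f=g_t+Jx_t$ with $x_t=h-Jg_t$. Then $\Phi_tx_t=Y_tg_t-\Phi_tJg_t$, so that $\|\Phi_tx_t\|=\|\Psi_tg_t\|$ by Lemma~\ref{Ylem}. From $itA\Phi_t=J\Psi_t$ one obtains the identities
\[
 I-R_t=(R_tJ+I-R_t)\Psi_t,\qquad R_tJ=(R_tJ+I-R_t)\Phi_t .
\]
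Since $Q_t=-iR_{-t}(I-R_t)=i(I-R_{-t})R_t$, they imply
\[
 \|Q_tf\|\le b(1+2b)\|\Psi_tg_t\|+(1+b)(1+2b)\|\Phi_tx_t\|=(1+2b)^2\|\Psi_tg_t\| .
\]
Thus \eqref{Q} follows from \eqref{gt}.
\end{proof}

\subsection{The similarity criterion}

The passage from \eqref{Q} to similarity follows McIntosh's method of quadratic estimates; cf. \cite{AMN}.

\begin{theorem}\label{main}
Let $L$ be a nonnegative selfadjoint operator in $\sH_+\oplus\sH_-$. Assume that $S_\pm$ have finite defect numbers or, more generally, that \eqref{UTB} holds. Then $A=JL$ is similar to a selfadjoint operator if and only if it satisfies one, and hence all, of the conditions {\rm(i)--(iv)} in Proposition~\ref{equiv}.
\end{theorem}

\begin{proof}
Finite defect numbers give \eqref{UTB} by \eqref{rank}, and the necessity of \eqref{LRG} is clear. Conversely, assume \eqref{LRG}. Then $\sH$ is the topological direct sum of $\ker A$ and the closure of the range of $A$; see \cite[Proposition 2.1.1]{Ha}. Let $E$ be the corresponding projection onto $\ker A$. The operators $\Pi_t=R_tR_{-t}$ converge strongly to $I$ as $t\downarrow0$ and to $E$ as $t\uparrow\infty$. Moreover, $Q_t^2=\Pi_t-\Pi_t^2$ and $t\,d\Pi_t/dt=-2Q_t^2$. Integration of the derivative of $3\Pi_t^2-2\Pi_t^3$ gives
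\begin{equation}\label{repro}
 12\int_0^\infty[Q_t^4f,g]\,\frac{dt}t=[(I-E)f,g],\qquad f,g\in\sH .
\end{equation}

The operators $Q_t$ are uniformly bounded and symmetric with respect to $[\cdot,\cdot]$, and $[Q_tf,f]=t\sa[R_tf]\ge0$. By \eqref{Q},
\[
 \langle f,g\rangle=\int_0^\infty[Q_t^2f,Q_tg]\,\frac{dt}t+(Ef,Eg)
\]
is a bounded nonnegative form on $\sH$. The Cauchy-Schwarz inequality for the form $[Q_t\cdot,\cdot]$ yields
\[
 |[Q_t^4f,g]|\le[Q_t^2f,Q_tf]^{1/2}\,[Q_t^3g,Q_t^2g]^{1/2}\le C[Q_t^2f,Q_tf]^{1/2}\|Q_tg\| .
\]
Together with \eqref{repro} and \eqref{Q} this shows that $\|(I-E)f\|^2\le C\langle f,f\rangle$. Hence $\langle\cdot,\cdot\rangle$ is an inner product equivalent to the original one. The operator $A$ is symmetric with respect to it, because $A$ commutes with $Q_t$, is symmetric for $[\cdot,\cdot]$, and satisfies $EA=0$ on $\dom A$. As $\pm i\in\rho(A)$, it is selfadjoint in $(\sH,\langle\cdot,\cdot\rangle)$.
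\end{proof}

\begin{remark}
For $d=1$, \eqref{Weyl} is a scalar condition of the type introduced in \cite{KM,KK}, whose sufficiency was studied in \cite{Ko,CDT} by means of Veseli\'c's resolvent criterion. Theorem~\ref{main} also has counterparts for contractions with finite defect \cite{BN} and with uniformly trace bounded defect \cite{Ku}. Those results use the resolvent estimate at all regular points; here only the imaginary axis enters.
\end{remark}

\subsection{The role of the trace norm}

The next example adapts the construction of operators from conditional bases; cf. \cite{MY}.

\begin{example}\label{sharp}
There is an operator $A=JL$ which satisfies \eqref{LRG} and $\sup_{t>0}\|X_t\|_{\sS_p}<\infty$ for every $p>1$, but is not similar to a selfadjoint operator.

Let $O(z)=(\log(4/(1-z)))^{1/4}$. This function is unbounded, and $O^{\pm1}\in H^2$. On the circle $\dT$ the function $\omega=O/\overline O$ satisfies $|\omega-1|\le\pi/4$ and
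\[
 |\omega(e^{i\theta})-1|+\Bigl|\theta\frac{d}{d\theta}\omega(e^{i\theta})\Bigr|\le\frac{C}{\log(8/|\theta|)},\qquad0<|\theta|<\pi .
\]
Hence $\iint|\omega(z)-\omega(w)|^p|z-w|^{-2}|dz|\,|dw|<\infty$ for $p>1$. Let $P$ be the orthogonal projection of $L^2(\dT)$ onto $H^2$. By Peller's theorem \cite[Chapter 6]{Pe} the Hankel operator $G=P\omega(I-P)$ belongs to $\sS_p$; moreover, $\|G\|\le\pi/4<1$.

The systems $x_k=Oz^k$ and $x_k^*=z^k/\overline O$, $k\in\dZ$, are complete and biorthogonal in $L^2(\dT)$. One has $x_k\in H^2$ for $k\ge0$ and $x_k\in\omega(H^2)^\perp$ for $k<0$. Since $\|G\|<1$, the projection $N$ onto $H^2$ along $\omega(H^2)^\perp$ is bounded. Furthermore, $N-P=-G\bar\omega(I-N)$, so that $N-N^*\in\sS_p$.

For real $t\ne0$ let $c_k=(1+t^24^k)^{-1}$ and $d_k=t2^kc_k$, and define
\[
 F_t=\sum_k(c_{k-1}-c_k)(I-z^kNz^{-k}),\qquad
 R_t=\begin{pmatrix}F_t&-i\sum_kd_k(\cdot,x_k)x_k\\-i\sum_kd_k(\cdot,x_k^*)x_k^*&F_t^*\end{pmatrix}.
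\]
Let $J$ interchange the two components of $\sH=L^2(\dT)\oplus L^2(\dT)$. The sum defining $F_t$ is a convex combination, and $\sum_k|d_k|$ is bounded in $t$. Hence $\|R_t\|$ and $\|JR_t-R_tJ\|_{\sS_p}$ are bounded in $t$. Also $JR_tJ=R_{-t}^*$, and $R_te_k^\pm=(1\pm it2^k)^{-1}e_k^\pm$ for the complete system $e_k^\pm=x_k\oplus(\pm x_k^*)$. Therefore $R_t=(I+itA)^{-1}$, where $A$ is the closure of the operator $e_k^\pm\mapsto\pm2^ke_k^\pm$, and $L=JA$ is selfadjoint. It is nonnegative, since the $e_k^\pm$ are $J$-orthogonal and $[e_k^\pm,e_k^\pm]=\pm2$.

For $g\in\sH_+$ the vector $x=(I+itL)R_tg$ satisfies $P_-U_tx=0$ and $x=g+2P_-R_tg$. Thus $P_-U_tP_+=-2P_-U_tP_-R_tP_+$, which is bounded in $\sS_p$ for $t\neq0$. By \eqref{XY} so is $X_t$. If $A$ were similar to a selfadjoint operator, the vectors $e_k^\pm$, which all have the same norm, would form a Riesz basis. Then $\{Oz^k\}$ would be a Bessel system, which is impossible because $O$ is unbounded.
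\end{example}

\section{Indefinite differential operators}

\subsection{Finitely many turning points}

Let $\ell$ be a symmetric quasi-differential expression of any order, with scalar or square matrix coefficients, on an open interval $\cI$. Let $r$ be a locally integrable Hermitian weight. Assume that $\cI$ splits into finitely many intervals, on each of which $r$ is a.e. positive definite or a.e. negative definite. Let $J$ be multiplication by the sign of $r$. The endpoints of $\cI$ may be singular.

\begin{corollary}\label{diff}
Let $L$ be any nonnegative selfadjoint realization of $|r|^{-1}\ell$ in $L^2(\cI,|r|)$. Then the realization $A=JL$ of $r^{-1}\ell$ is similar to a selfadjoint operator if and only if the equivalent conditions of Proposition~\ref{equiv} hold.
\end{corollary}

\begin{proof}
The operator $S_+\oplus S_-$ extends the orthogonal sum of the minimal operators on the subintervals. Hence $d<\infty$.
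\end{proof}

\begin{remark}\label{semib}
For a regular problem \eqref{ODE} with $a_n>0$ and arbitrary selfadjoint boundary conditions, $L$ is bounded from below. The root functions of $JL$ form a Riesz basis exactly when $\infty$ is not a singular critical point \cite[Proposition 4.1]{CL}, and this property depends only on the form domain of $L$ \cite[Corollary 3.6]{Cu}. Thus Corollary~\ref{diff}, applied to $L+c$ with large $c$, decides the Riesz basis property for all such problems.
\end{remark}

\subsection{Local polynomial approximation}

From now on $\cI$ is bounded, and $r\in L^1(\cI)$ is real, nonzero a.e., and has finitely many turning points (at least one). In \eqref{ODE} it is assumed that $0\le a_k\in L^1(\cI)$ and $a_n,1/a_n\in L^\infty(\cI)$. The Dirichlet realization $L$ is defined by the form $\sum_k\int a_k|u^{(k)}|^2$ on $V=H_0^n(\cI)$. The operator $A$ has a compact inverse and real eigenvalues, so similarity is equivalent to the Riesz basis property. By Corollary~\ref{diff} only \eqref{H} has to be examined, and for this purpose one may take
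\[
 \sa[u]=\int|u^{(n)}|^2\,dx,\qquad u\in V .
\]
The weight and the elements of $V$ are extended by zero to $\dR$.

Fix a turning point and place it at the origin. Let $\chi_s$ be the indicator function of $(-s,s)$, let $\|f\|_{(s)}=\|\chi_sf\|$, and let $\dist_s$ be the corresponding distance. Denote by $\cP_j$ the space of polynomials of degree at most $j$, with $\cP_{-1}=\{0\}$. Let $\pi_j$ be the monic orthogonal polynomials for $\chi_s|r|\,dx$; their zeros lie in $(-s,s)$. Put
\[
 H_j(s)=s^{-j}\|\pi_j\|_{(s)} .
\]
Since $\pi_j$ has the least norm among monic polynomials of degree $j$, one has $H_{j+1}(s)\le H_j(s)$, and $s^jH_j(s)$ is nondecreasing in $s$.

For $0\ne\psi\in V$ let $P_\psi=\sum_{j<n}c_jx^j$ be the Taylor polynomial at the origin, let $w=\psi-P_\psi$, and define
\[
 T_j(s)=|c_j|s^j\quad(0\le j<n),\qquad T_n(s)=\sa[\psi]^{1/2}s^{n-1/2}.
\]
Taylor's formula and Hardy's inequality give
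\begin{equation}\label{Hardy}
 |w^{(j)}(x)|\le|x|^{-j}T_n(|x|),\qquad\int_\dR|w^{(j)}|^2|x|^{2j-2n}\,dx\le C\sa[\psi],\qquad j<n .
\end{equation}
Fix a smooth function $0\le\varphi\le1$ with support in $(-2,2)$ and $\varphi=1$ on $[-1,1]$. In \eqref{Hardy} and in the two lemmas below, $C$ depends only on $n$ and $\varphi$.

\begin{lemma}\label{poly}
Let $0\le j<n$. Then:
\begin{enumerate}
\item $\dist_s(\psi,\cP_j)\le CH_j(s)\max_{l>j}T_l(s)$;
\item $\dist_s(\psi,\cP_{j-1})\le CH_j(s)\max_{l\ge j}T_l(s)$;
\item $\|\psi\|_{(s)}\ge H_j(s)\bigl(T_j(s)-C\max_{l>j}T_l(s)\bigr)$;
\item $|p(x)|\le C(1+|x|/s)^j\|p\|_{(s)}/H_j(s)$ for $p\in\cP_j$, $x\in\dR$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\in\cP_{j-1}$ interpolate $\psi$ at the zeros of $\pi_j$. Then $(\psi-p)/\pi_j$ is a divided difference of $\psi$, hence on $(-s,s)$ it is an average of values of $\psi^{(j)}/j!$. By \eqref{Hardy},
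\[
 |\psi-p-c_j\pi_j|\le Cs^{-j}|\pi_j|\max_{l>j}T_l(s)\quad\text{on }(-s,s).
\]
This gives (i) and (ii), and also (iii), because $\pi_j\perp p$. For (iv) expand $p$ in $\pi_0,\dots,\pi_j$ and use $|\pi_l(x)|\le(s+|x|)^l$ and $H_l(s)\ge H_j(s)$.
\end{proof}

The function $\psi$ is said to be of \textit{type $(k,\varepsilon)$ at $s$} if $T_l(s)\le\varepsilon T_k(s)$ for all $l\ne k$, $0\le l\le n$. The quotient of two nonzero terms $T_l(s)$ is a multiple of a power of $s$ with exponent of modulus at least $1/2$. It therefore lies between $\varepsilon$ and $1/\varepsilon$ only on an interval of logarithmic length at most $4\log(1/\varepsilon)$. Consequently, with $m=3n(n+1)$ and $0<\varepsilon<1$:
\begin{equation}\label{pigeon}
 \text{each interval $[\rho,\varepsilon^{-m}\rho]$ contains an $s$ at which $\psi$ has some type $(k,\varepsilon)$.}
\end{equation}

The next lemma replaces the small zeros of $P_\psi$ by those of an arbitrary polynomial. It takes the place of cutting off at the radius $s$, which would cost too much energy.

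\begin{lemma}\label{surg}
Let $\psi$ be of type $(k,\varepsilon)$ at $s$, where $k<n$ and $\varepsilon$ is sufficiently small, depending on $n$. Put $\varepsilon'=\varepsilon^{1/(2n)}$. Then:
\begin{enumerate}
\item $\frac12T_k(|x|)\le|\psi(x)|\le2T_k(|x|)$ for $s\le|x|\le s/\varepsilon'$;
\item for $p\in\cP_k$ and $t>0$, with $\varkappa=\sup_{|x|\le s}|p(x)|/T_k(s)$,
\[
 |\chi_sp|_t\le C\varepsilon'\|p\|_{(s)}+C\varkappa\bigl(\|(1-\chi_s)\psi\|+(t\sa[\psi])^{1/2}\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $\varepsilon's\le\rho\le s/\varepsilon'$ and $l\neq k$ one has $T_l(\rho)\le\varepsilon^{1/2}T_k(\rho)$. This gives (i); in particular, $[-2s,2s]\subset\cI$.

By Rouch\'e's theorem $P_\psi=cP_1P_2$, where $P_1$ is monic of degree $k$ with all zeros in $|z|<\varepsilon's$, while $P_2(0)=1$ and $P_2$ has no zeros in $|z|\le s/\varepsilon'$. Thus $|P_2-1|\le C\varepsilon'$ on $[-2s,2s]$, and $|c|s^k$ is comparable to $T_k(s)$. The rational function $R=p/(cP_1)$ is bounded by $C\varkappa$ for $|z|\ge s/2$. By Cauchy's estimates $|R^{(l)}(x)|\le C\varkappa|x|^{-l}$ for $|x|\ge s$ and $l\le n$. Define
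\[
 u=pP_2+(1-\varphi(x/s))Rw .
\]
Then $u=pP_2$ for $|x|\le s$ and $u=R\psi$ for $|x|\ge2s$, so that $u\in V$. Since $pP_2=RP_\psi$, part (i) shows that $|u|\le C\varkappa|\psi|$ for all $|x|\ge s$. Finally, $pP_2\in\cP_{n-1}$, so Leibniz' rule and \eqref{Hardy} give $\sa[u]\le C\varkappa^2\sa[\psi]$. Using $u$ in the definition of $|\chi_sp|_t$ proves (ii).
\end{proof}

\subsection{The criterion in terms of the weight}

Consider on $\cP_j$, with the norm $\|\cdot\|_{(s)}$, the forms $\|(\chi_{\Lambda s}-\chi_s)p\|^2$ and $[\chi_sp,p]$. Their eigenvalues $\mu_l\ge0$ and $\nu_l\in[-1,1]$ satisfy
\begin{equation}\label{dets}
 D_j(\Lambda s)/D_j(s)=\prod_l(1+\mu_l),\qquad K_j(s)/D_j(s)=\prod_l\nu_l .
\end{equation}
Hence \eqref{crit} fails for every $\Lambda>1$ exactly when, for some $j<n$, there are sequences $s\to0$, $\Lambda\to\infty$, $\eta\to0$, and $q\in\cP_j$ with $\|q\|_{(s)}=1$, such that
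\begin{equation}\label{fail}
 \|(\chi_{\Lambda s}-\chi_s)p\|\le\eta\|p\|_{(s)},\qquad|[\chi_sq,p]|\le\eta\|p\|_{(s)},\qquad p\in\cP_j .
\end{equation}
Here and below the index of a sequence is suppressed and subsequences are taken without notice. The positive constants $c$, $C$ do not depend on the index.

\begin{theorem}\label{hankel}
Under the assumptions of Section 5.2 the following statements are equivalent:
\begin{enumerate}
\item the eigenfunctions of the Dirichlet problem for \eqref{ODE} form a Riesz basis of $L^2(\cI,|r|)$;
\item at every turning point the determinants \eqref{DK} satisfy \eqref{crit} for some $\Lambda>1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i) Assume that \eqref{H} fails. Passing to the minimizers in the definition of $|f|_t$, one obtains sequences $v\in V$ and $t>0$ with
\[
 \|v\|=1,\qquad\delta:=(t\sa[v])^{1/2}+\|Jv\|_{-t}\to0 .
\]
Multiplication by a fixed smooth function is bounded for $\|\cdot\|$ and for $\sa$, hence for $\|\cdot\|_t$ and $\|\cdot\|_{-t}$ uniformly in $t$. By a partition of unity it may therefore be assumed that $v$ is supported in an open interval which contains just one turning point, the origin.

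Let $T_l$ refer to $v$, let $T=\max_lT_l$, and choose $\rho$ with $\|(1-\chi_\rho)v\|^2=\delta^{1/2}$. The function $\psi=J(1-\varphi(2x/\rho))v$ belongs to $V$, and $\|\psi\|_t^2\le1+Ct\rho^{1-2n}T(\rho)^2$. Since
\[
 \delta^{1/2}\le(Jv,\psi)\le\delta\|\psi\|_t,\qquad t\rho^{1-2n}T_n(\rho)^2=t\sa[v]\le\delta^2,
\]
it follows that $T_n(\rho)\le C\delta^{3/2}T(\rho)$. Apply \eqref{pigeon} with $\varepsilon=\delta^{1/(nm)}$. It gives $s\ge\rho$ at which $v$ has type $(k,\varepsilon)$, and $k<n$ because $T_n(s)\le C\delta^{1/2}T(\rho)$. Moreover, $s\to0$, since $T_n(s)\le\varepsilon T_k(s)\le C\varepsilon\sa[v]^{1/2}s^k$.

Put $\beta_l=T_k(s)H_l(s)$, so that $\beta_0\ge\dots\ge\beta_k$. As $\|v\|_{(s)}\to1$, parts (ii) and (iii) of Lemma~\ref{poly} show that $\beta_0\ge c$ and $\beta_k\le2$. Choose $j\le k$ such that $\beta_j\ge c$ and, if $j<k$, $\beta_{j+1}\to0$. By Lemma~\ref{poly}, $\dist_s(v,\cP_j)$ is at most $C\beta_{j+1}$ if $j<k$, and at most $C\varepsilon\beta_k$ if $j=k$. Hence there is $q\in\cP_j$ with
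\[
 \|q\|_{(s)}=1,\qquad\|v-\chi_sq\|\to0 .
\]

Let $p\in\cP_j$ and $\|p\|_{(s)}=1$. By Lemma~\ref{poly} (iv),
\[
 |p(x)|\le CT_k(s)(1+|x|/s)^k .
\]
Lemma~\ref{surg} (i) now shows that $|p|\le C|v|$ for $s\le|x|\le s/\varepsilon'$. This gives the first inequality in \eqref{fail}, with $\Lambda=1/\varepsilon'$. In Lemma~\ref{surg} (ii) one has $\varkappa\le C$, so that $|\chi_sp|_t\to0$ uniformly in $p$. Approximating $\chi_sp$ by the corresponding minimizer, one obtains
\[
 |(Jv,\chi_sp)|\le|\chi_sp|_t+\delta(1+2|\chi_sp|_t)\to0 .
\]
This gives the second inequality in \eqref{fail}. Thus (ii) is violated.

(i)$\Rightarrow$(ii) Assume that \eqref{fail} holds at the origin, and write $\rho$ for the radius in it. After decreasing $\Lambda$ and increasing $\eta$, it may be assumed that $\Lambda=1/\eta$ and $\Lambda\rho\to0$. Let $H=H_j(\rho)$ and $\theta=1/\log\Lambda$. The function
\[
 e(t)=\max\{\,|\chi_\rho p|_t:\ p\in\cP_j,\ \|p\|_{(\rho)}=1\,\}
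\]
is continuous and increases from $0$ to $1$. Choose $t$ with $e(t)=\theta$. It will be shown that
\begin{equation}\label{claim}
 \sup_{\|\psi\|_t\le1}\dist_\rho(\psi,\cP_j)\to0 .
\end{equation}
Then $f=\chi_\rho q$ satisfies $\|f\|=1$, $|f|_t\le\theta\to0$, and, by \eqref{fail} and \eqref{claim}, $\|Jf\|_{-t}\to0$. So \eqref{H} fails, and with it (i).

Approximate $\chi_\rho p$ by $\varphi(2x/(\Lambda\rho))p$. By \eqref{fail} and Lemma~\ref{poly} (iv),
\[
 \theta^2\le\eta^2+Ct(\Lambda\rho)^{1-2n}\Lambda^{2j}H^{-2}.
\]
Since $\eta=o(\theta)$ and $j<n$, every $\psi$ with $\|\psi\|_t\le1$ satisfies
\begin{equation}\label{Tn}
 T_n(s)\le t^{-1/2}s^{n-1/2}\le C\theta^{-1}\Lambda^{-1/4}(s/\rho)^jH^{-1},\qquad\rho\le s\le\Lambda^{1/2}\rho .
\end{equation}

Suppose that \eqref{claim} is false. By Lemma~\ref{poly} (i) and \eqref{Tn} there is then a sequence $\psi$ with $\|\psi\|_t\le1$ and $T_l(\rho)\ge c/H$ for some $l$, $j<l<n$. Let $\varepsilon=\Lambda^{-1/(4m)}$. By \eqref{pigeon} there is $s\in[\Lambda^{1/4}\rho,\Lambda^{1/2}\rho]$ at which $\psi$ has type $(k,\varepsilon)$, and
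\begin{equation}\label{Tk}
 T_k(s)\ge T_l(s)\ge c\Lambda^{1/4}(s/\rho)^jH^{-1}.
\end{equation}
In view of \eqref{Tn}, $k<n$. If $k\le j$, then $H_k(s)\ge(\rho/s)^jH$, and Lemma~\ref{poly} (iii) gives $\|\psi\|\ge c\Lambda^{1/4}$, which is impossible. Hence $k>j$, and Lemma~\ref{surg} (ii) applies to every $p\in\cP_j$ with $\|p\|_{(\rho)}=1$. Here $\varkappa\le C\Lambda^{-1/4}$ by Lemma~\ref{poly} (iv) and \eqref{Tk}. Together with the first inequality in \eqref{fail} this yields
\[
 \theta=e(t)\le\eta+C\varepsilon'+C\Lambda^{-1/4}.
\]
The right side is bounded by a multiple of a negative power of $\Lambda$, contrary to $\theta=1/\log\Lambda$. This proves \eqref{claim}.
\end{proof}

\subsection{Dependence on the order}

\begin{corollary}\label{order}
For the Dirichlet problems of Theorem~\ref{hankel} with a fixed weight $r$:
\begin{enumerate}
\item the Riesz basis property in order $2n$ implies the same property in every lower even order;
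\item if $r$ is odd near each turning point, the property does not depend on $n$. It holds if and only if at each turning point $\liminf_{s\downarrow0}D_0(\Lambda s)/D_0(s)>1$ for some $\Lambda>1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is clear from \eqref{crit}. In (ii) one has $K_0(s)=0$ for small $s$, and \eqref{dets} shows that $D_j(\Lambda s)/D_j(s)\ge D_0(\Lambda s)/D_0(s)$ for every $j$.
\end{proof}

The condition in (ii) is that of Parfenov \cite{Pa}. Without symmetry, each step in (i) is strict.

\begin{example}
Fix $n\ge1$ and let
\[
 \mu_j=\max_{0\ne p\in\cP_j}\int_{-4}^{-3}|p|^2dx\Big/\int_1^2|p|^2dx .
\]
Multiplication of $p$ by $x-3/2$ shows that $\mu_n\ge2\mu_{n-1}$. Let $r_0$ be equal to $1$ on $(1,2)$, to $-1/\mu_n$ on $(-4,-3)$, and to $0$ elsewhere. Then $K_n(4)=0$ for $r_0$, whereas
\begin{equation}\label{half}
 \int_{-s}^0|p|^2|r_0|\,dx\le\frac12\int_0^s|p|^2|r_0|\,dx,\qquad p\in\cP_{n-1},\quad s>0 .
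\end{equation}
Let $\epsilon_k=2^{-k}$ if $k$ is a power of $4$, and $\epsilon_k=2^{-k^2}$ otherwise. Define
\[
 r(x)=\sum_{k\ge0}\epsilon_k\,r_0\bigl((4/3)^kx\bigr),\qquad-1<x<1 .
\]
This weight is bounded and $xr(x)>0$ a.e. It inherits \eqref{half} for $s\le1$, so that $K_j(s)\ge3^{-j-1}D_j(s)$ for $j<n$. On the other hand, $\epsilon_k^{-1}r((3/4)^kx)$ tends to $r_0(x)$ locally uniformly as $k\to\infty$ through the powers of $4$. Hence, for $j=n$ and any $\Lambda>1$, the quotient in \eqref{crit} tends to $1$ along the corresponding radii $s=4(3/4)^k$.

By Theorem~\ref{hankel}, the Dirichlet eigenfunctions of $(-1)^nu^{(2n)}=\lambda ru$ form a Riesz basis of $L^2((-1,1),|r|)$, and those of $(-1)^{n+1}u^{(2n+2)}=\lambda ru$ do not.
\end{example}

\begin{remark}
For systems, singular endpoints, other boundary conditions, or a degenerate leading coefficient, the criteria obtained here are those of Corollary~\ref{diff} and Remark~\ref{semib}. Their translation into conditions on the coefficients is not carried out.
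\end{remark}

\end{document}
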